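# Stationary distributions, WNU terms and the Constraint Satisfaction Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the characterization of finite idempotent algebras having a weak near-unanimity (WNU) term of a given arity. It uses no tame congruence theory, absorption or strong subalgebras. Brouwer's theorem and one eigenvalue computation show that certain minimal relations over a simple algebra are full on some coordinates and determined by them. Cyclic terms then come from counting orbits. We deduce the hardness half of the CSP dichotomy, and we also shorten the proof that cycle-consistency solves every CSP with WNU polymorphisms of all arities $n\ge3$.

## 1. Introduction

For a finite set $\Gamma$ of relations on a finite set, $\mathrm{CSP}(\Gamma)$ asks whether a given conjunction of atomic formulas over $\Gamma$ is satisfiable. The complexity of this problem is governed by *weak near-unanimity* operations, that is, operations of arity at least 2 with
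$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).$$
The problem is tractable if such an operation preserves $\Gamma$ [8, 17], and NP-hard otherwise [10, 14]. Local consistency solves it exactly when there is one of each arity $n\ge3$ [2, 9, 12].

The algebraic result behind these criteria is the following theorem of Zhuk [18, Theorem 4.13], which refines the work of Maróti and McKenzie [14]. The definitions are given in Section 2.

**Main Theorem.** *For a finite idempotent algebra $\mathbf A$ and $n\ge3$, the following are equivalent:*

1. *$\mathbf A$ has no $n$-ary WNU term;*
2. *$\mathrm{HS}(\mathbf A)$ contains an essentially unary algebra of size at least 2, or a $p$-affine algebra with $p\mid n$;*
3. *$\mathrm{Inv}(\mathbf A)$ contains a WNU-blocker, or a $p$-WNU-blocker with $p\mid n$.*

All earlier proofs of WNU existence known to us first develop a structure theory. Maróti and McKenzie use tame congruence theory. Barto and Kozik [1] use the Absorption Theorem and a theorem on smooth digraphs, and the expositions [4, 6] also go through absorption. Zhuk [18] develops three kinds of strong subalgebras, together with projective subuniverses and their interaction.

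We replace this theory by one lemma. Take a distribution on a relation that is unchanged when an operation is applied to independent samples. Lemma 6.1 says that a coordinate ranging over a simple algebra is then either independent of a given set of other coordinates or determined by them, unless the operation is a projection. On a minimal relation, Brouwer's theorem supplies such a distribution with full support. **The whole proof of the Main Theorem consists of Subsections 4.1–4.3 and 6.1.** The only substantial outside results it uses are Brouwer's theorem and the spectral theorem for symmetric matrices.

The closest earlier idea is due to Brown-Cohen and Raghavendra [7]. They iterate operations on distributions and prove that correlations decay, assuming that the operations already have a transitive symmetry. We use a fixed point instead of an iteration, and we deduce the symmetry. Our eigenvalue computation is the equality case of Witsenhausen's tensorization of maximal correlation [16]. For another analytic approach to polymorphisms see [13]. Obtaining terms from constant tuples follows [14, 18], and the reduction to simple algebras and the orbit count go back to the congruence modular case [3].

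We also prove the other two characterizations in [18] (Theorems 4.14 and 4.15 there) and both applications to the CSP. The part on local consistency shortens a known method. The shrinking of domains comes from [2, 12], and the use of ternary absorption from [6, 18]. Here cyclic terms let us preserve cycle-consistency at every step, so we never have to intersect strong subalgebras of different types. The general theory in Section 3 of [18] is neither used nor reproved.

Section 2 fixes notation and Section 3 states our tools. Section 4 treats WNU terms and Section 5 treats the CSP. The tools are proved in Section 6.

## 2. Preliminaries

### 2.1. Algebras and relations

All algebras are finite and idempotent. We write $\mathrm{HS}(\mathbf A)$ for the class of homomorphic images of subalgebras of $\mathbf A$, and $\mathrm{Inv}(\mathbf A)$ for the set of *invariant relations*, the subuniverses of finite powers. The subuniverse generated by $X$ is $\mathrm{Sg}(X)$. A subuniverse is *nontrivial* if it is nonempty and proper. A relation is *subdirect*, written $\le_{sd}$, if it projects onto every factor. An algebra is *simple* if it has exactly two congruences. Put $[n]=\{1,\dots,n\}$.

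By idempotence, congruence blocks are subuniverses, and fixing some coordinates of an invariant relation gives an invariant relation. An idempotent algebra is *essentially unary* if all its operations are projections.

An operation is *cyclic* if it is unchanged by a cyclic shift of its arguments. Cyclic operations are WNUs. For idempotent $f$ and $g$, the operation
$$f\star g=f\bigl(g(x_{11},\dots,x_{1l}),\dots,g(x_{k1},\dots,x_{kl})\bigr)$$
yields each of $f$ and $g$ by identifying variables.

### 2.2. Affine algebras and blockers

Let $p$ be a prime. An algebra is *$p$-affine* if its universe can be identified with $\mathbb Z_p^s$, $s\ge1$, so that the relation $x_1+x_2=x_3+x_4$ is invariant and $x-y+z$ is a term operation. An idempotent operation preserving this relation is additive.

A *WNU-blocker* is a relation $(B_0\cup B_1)^3\setminus(B_0^3\cup B_1^3)$ with $B_0,B_1\subseteq A$ disjoint and nonempty. A *$p$-WNU-blocker* is the preimage of $x_1+x_2=x_3+x_4$ under a surjection $\varphi\colon S\to\mathbb Z_p^s$, where $S\subseteq A$ and $s\ge1$.

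### 2.3. Clones and relational clones

Operations preserving $\Gamma$ are its *polymorphisms*. Outside the proof of the Main Theorem we use the Galois connection [5]. An operation is a term operation of $\mathbf A$ if and only if it preserves $\mathrm{Inv}(\mathbf A)$. A nonempty relation is preserved by all polymorphisms of $\Gamma$ if and only if it is *pp-definable* over $\Gamma$, that is, definable using $\exists$, $\wedge$ and $=$.

## 3. Minimal relations and lean algebras

### 3.1. Minimal relations

Let $G$ be a permutation group on $[n]$. A *$G$-relation* is a nonempty $n$-ary invariant relation closed under permuting coordinates by $G$. It is *minimal* if it contains no other $G$-relation.

**Theorem 3.1.** *Suppose $\mathbf Q$ is simple and not essentially unary, and $R\le_{sd}\mathbf Q^n$ is a minimal $G$-relation. Then the projection $R\to Q^I$ is a bijection for some $I\subseteq[n]$.*

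### 3.2. Lean algebras

This subsection is not needed for the Main Theorem.

A subuniverse $C$ *absorbs* $\mathbf P$ with a term $t$ if $t$ takes a value in $C$ whenever at most one of its arguments is outside $C$. It is *binary absorbing* if $t$ can be chosen binary. Following [18], an absorbing $C$ is *central* if
$$(e,e)\notin\mathrm{Sg}\bigl((\{e\}\times C)\cup(C\times\{e\})\bigr)\quad\text{for all }e\in P\setminus C.$$
Call $\mathbf P$ *lean* if it has no nontrivial binary absorbing or central subuniverse. The next three statements are versions of facts in [18, Section 6]. We prove them in Subsection 6.2.

**Lemma 3.2.** *Quotients and finite products of lean algebras are lean.*

**Lemma 3.3.** *A nonempty central subuniverse absorbs with a ternary term.*

**Theorem 3.4.** *Suppose $\mathbf S$ has WNU terms of all arities $n\ge3$. Let $\pi\colon\mathbf S\to\mathbf D$ and $\varphi_i\colon\mathbf S\to\mathbf Q_i$, $i\in[m]$, be surjective homomorphisms onto lean algebras, with every $\mathbf Q_i$ simple. If the $\varphi_i$ have distinct kernels and none factors through $\pi$, then $(\pi,\varphi_1,\dots,\varphi_m)$ maps $S$ onto $D\times Q_1\times\dots\times Q_m$.*

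The case $|D|=1$ is allowed.

## 4. Existence of WNU terms

### 4.1. Auxiliary statements

**Lemma 4.1.** *Suppose $G$ is transitive and some $G$-relation over a power $\mathbf A^m$ has no constant tuple. Then some simple $\mathbf Q\in\mathrm{HS}(\mathbf A)$ has a subdirect minimal $G$-relation with no constant tuple.*

*Proof.* Let $R$ be the given relation. Choose a minimal subuniverse $B\le\mathbf A^m$ with $R\cap B^n\ne\varnothing$, and a minimal $G$-relation $R'\subseteq R\cap B^n$. The coordinate projections of $R'$ coincide by transitivity, so they equal $B$.

Since $|B|>1$, one of the $m$ projections $B\to A$ is nonconstant. Factoring its image by a maximal congruence gives a homomorphism $\varphi$ from $\mathbf B$ onto a simple $\mathbf Q\in\mathrm{HS}(\mathbf A)$. The $G$-relation $\varphi(R')$ is subdirect. It is minimal, since a smaller one would pull back to a smaller $G$-relation in $R'$. If it contained $(q,\dots,q)$, then $\varphi^{-1}(q)$ would contradict the minimality of $B$. ∎

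A *Latin square* is a ternary relation on $Q$ whose three binary projections are bijections onto $Q^2$. The next proof is the classical Eckmann–Hilton argument.

**Lemma 4.2.** *A simple algebra $\mathbf Q$ with an invariant Latin square and a WNU term $w$ of arity $\ell\ge3$ is $p$-affine for some $p$.*

*Proof.* The square is the graph of a homomorphism $\circ\colon\mathbf Q^2\to\mathbf Q$. Fix $a\in Q$. The maps $\rho(x)=x\circ a$ and $\lambda(x)=a\circ x$ are automorphisms. Hence $x+y=\rho^{-1}(x)\circ\lambda^{-1}(y)$ is a cancellative operation with neutral element $0=a\circ a$, and it commutes with all term operations.

Put $h(x)=w(x,0,\dots,0)$. A tuple is the sum of tuples having at most one nonzero entry, so
$$w(x_1,\dots,x_\ell)=h(x_1)+\dots+h(x_\ell)$$
*in any order and with any bracketing*. Taking all $x_i$ equal shows that $h$ is injective, hence bijective. So $+$ is commutative and associative. Thus $(Q;+)$ is an abelian group, and $x_1+x_2=x_3+x_4$ is invariant.

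Let $p$ be a prime dividing $|Q|$. The endomorphism $x\mapsto px$ of $\mathbf Q$ is not injective, so it is zero by simplicity. Hence $(Q;+)\cong\mathbb Z_p^s$. From $\ell h(x)=x$ we get $p\nmid\ell$ and $w=\ell^{-1}\sum x_i$. Choose $j\ge1$ with $\ell^j\equiv1\pmod p$. The $j$-fold $\star$-power of $w$ is the sum of its $\ell^j$ arguments. Substituting $x,y,\dots,y,z$ gives $x-y+z$. ∎

### 4.2. Constant tuples

In this subsection $\mathrm{HS}(\mathbf A)$ contains no essentially unary algebra of size at least 2. The first lemma is the cyclic term theorem of Barto and Kozik [1].

**Lemma 4.3.** *$\mathbf A$ has a cyclic term of every prime arity $n>|A|$.*

*Proof.* Let $G$ be the group of cyclic shifts. As $s$ ranges over the $n$-ary term operations, the tuples
$$\bigl(s(x_1,\dots,x_n),\ s(x_2,\dots,x_n,x_1),\ \dots,\ s(x_n,x_1,\dots,x_{n-1})\bigr)$$
form a $G$-relation over $\mathbf A^{A^n}$. A constant tuple in it is a cyclic term.

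If there is none, Lemma 4.1 gives a simple $\mathbf Q$ and a subdirect minimal $G$-relation $R$ without constant tuples. Every $G$-orbit in $R$ then has size $n$, so $n$ divides $|R|$. By Theorem 3.1, $|R|$ is a power of $|Q|$. This is impossible, since $n>|Q|$ is prime. ∎

**Lemma 4.4.** *If $n\ge3$ and $\mathbf A$ has no $n$-ary WNU term, then $\mathrm{HS}(\mathbf A)$ contains a $p$-affine algebra with $p\mid n$.*

*Proof.* Let $G$ be the full symmetric group. The tuples
$$\bigl(s(y,x,\dots,x),\ \dots,\ s(x,\dots,x,y)\bigr),$$
for $n$-ary term operations $s$, form a $G$-relation over $\mathbf A^{A^2}$ with no constant tuple. Take $\mathbf Q$ and $R$ from Lemma 4.1, and $I$ from Theorem 3.1.

If $|I|=n$, then $R=Q^n$ has a constant tuple. If $|I|\le n-2$, then swapping two coordinates outside $I$ fixes every tuple of $R$. These two coordinates are therefore always equal, and by symmetry all tuples are constant.

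Hence $|I|=n-1$, and by symmetry every projection of $R$ to $n-1$ coordinates is a bijection onto $Q^{n-1}$. Fixing all but three coordinates gives an invariant Latin square. By Lemmas 4.3 and 4.2, $\mathbf Q$ is $p$-affine.

Being closed under $x-y+z$, the relation $R$ is an affine space over $\mathbb Z_p$. If $p\nmid n$, it contains the average of the $n$ cyclic shifts of any of its tuples, and this average is constant. So $p\mid n$. ∎

### 4.3. Blockers

The two elementary lemmas here are as in [18].

**Lemma 4.5.** *If $\mathrm{HS}(\mathbf A)$ contains a $p$-affine algebra, then $\mathrm{Inv}(\mathbf A)$ contains a $p$-WNU-blocker. If $\mathrm{HS}(\mathbf A)$ contains an essentially unary algebra of size at least 2, then $\mathrm{Inv}(\mathbf A)$ contains a WNU-blocker and a 2-WNU-blocker.*

*Proof.* In the first case, pull back $x_1+x_2=x_3+x_4$. In the second case every relation on the quotient is invariant. Name two of its elements $0$ and $1$, and pull back the not-all-equal relation and the equation $x_1+x_2=x_3+x_4$ modulo 2. ∎

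**Lemma 4.6.** *An idempotent $n$-ary WNU $w$ preserves no WNU-blocker, and no $p$-WNU-blocker with $p\mid n$.*

*Proof.* Suppose $w$ preserves a WNU-blocker. Fix $b_0\in B_0$ and $b_1\in B_1$, and let $\alpha_I$ be the tuple with $b_1$ on $I\subseteq[n]$ and $b_0$ elsewhere. Call $I$ *large* if $w(\alpha_I)\in B_1$. Applying $w$ to $\alpha_I,\alpha_J,\alpha_{[n]}$ shows that disjoint sets $I,J$ cannot both be large. Similarly, every partition of $[n]$ into three possibly empty parts has a large part.

The set $[n]$ is large and $\varnothing$ is not. By the WNU identities, no singleton is large. So a minimal large set splits into two sets that are not large. Its complement is not large either, a contradiction.

If $w$ preserves a $p$-WNU-blocker $R$, it preserves $S=\{x:R(x,x,x,x)\}$ and $\ker\varphi=\{(x,y):R(x,x,x,y)\}$. The induced WNU on $\mathbb Z_p^s$ is additive, so $x=w(x,\dots,x)=n\,w(x,0,\dots,0)$ for all $x$. Hence $p\nmid n$. ∎

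*Proof of the Main Theorem.* Lemma 4.4 gives (1)⇒(2), Lemma 4.5 gives (2)⇒(3), and Lemma 4.6 gives (3)⇒(1). ∎

### 4.4. Further characterizations

**Theorem 4.7.** *The following are equivalent:*

1. *$\mathbf A$ has a WNU term;*
2. *$\mathbf A$ has a WNU term, and indeed a cyclic term, of each prime arity greater than $|A|$;*
3. *$\mathrm{HS}(\mathbf A)$ contains no essentially unary algebra of size at least 2;*
4. *$\mathrm{Inv}(\mathbf A)$ contains no WNU-blocker.*

*Proof.* Lemmas 4.6, 4.5 and 4.3 give (1)⇒(4)⇒(3)⇒(2), and (2)⇒(1) is immediate. ∎

**Theorem 4.8.** *The following are equivalent:*

1. *$\mathbf A$ has WNU terms of all arities $n\ge3$;*
2. *$\mathbf A$ has WNU terms of all sufficiently large arities;*
3. *$\mathrm{Inv}(\mathbf A)$ contains no $p$-WNU-blocker for any $p$;*
4. *$\mathrm{HS}(\mathbf A)$ contains no $p$-affine algebra and no essentially unary algebra of size at least 2.*

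*Proof.* The implication (1)⇒(2) is immediate. Lemmas 4.6, 4.5 and 4.4 give (2)⇒(3)⇒(4)⇒(1). ∎

The version in [18] has a fifth condition, phrased in terms of strong subuniverses. It is added in Subsection 6.3.

## 5. The Constraint Satisfaction Problem

### 5.1. Cores and hardness

Choose a unary polymorphism $f$ of $\Gamma$ with minimal range and with $f\circ f=f$. Let $\Gamma'$ consist of the relations $f(R)$, for $R\in\Gamma$, and all singleton subsets of $f(A)$. The problems $\mathrm{CSP}(\Gamma)$ and $\mathrm{CSP}(\Gamma')$ are polynomially equivalent [10]. The polymorphisms of $\Gamma'$ form an idempotent algebra $\mathbf A'$.

The two languages have WNU polymorphisms of the same arities. A WNU $w'$ of $\Gamma'$ gives $w'(f(x_1),\dots,f(x_n))$. Conversely, for a WNU $w$ of $\Gamma$, the map $x\mapsto f(w(x,\dots,x))$ permutes $f(A)$ by minimality. Composing $f\circ w$ with the inverse of this permutation gives an idempotent WNU of $\Gamma'$.

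**Theorem 5.1** [10, 14]. *If $\Gamma$ has no WNU polymorphism, then $\mathrm{CSP}(\Gamma)$ is NP-hard.*

*Proof.* By Theorem 4.7, a WNU-blocker is pp-definable over $\Gamma'$. Substituting its definition for each clause reduces positive not-all-equal 3-satisfiability, which is NP-hard [15], to $\mathrm{CSP}(\Gamma')$. ∎

### 5.2. Cycle-consistency

Consider an instance with a nonempty domain $D_x$ for each variable $x$. A *tree-covering* is an instance whose incidence graph is a tree and whose variables, called *vertices*, are labelled by the original variables so that constraints map to constraints. Its solutions must take values in $D_x$ at vertices labelled $x$.

A *pattern at $y$* is a tree-covering with two marked vertices $u,v$ labelled $y$, possibly equal. A solution $s$ is *closed* if $s(u)=s(v)$. The family $(D_x)$ is *cycle-consistent* if, for every pattern at every $y$, each $a\in D_y$ is the value at $u$ of a closed solution.

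The definition in [18] asks that constraints project onto the domains and that closed paths connect each element to itself. It implies ours, because a realization of the path from $u$ to $v$ then extends to the whole tree.

**Theorem 5.2** [12]. *Suppose $\mathbf A$ has WNU terms of all arities $n\ge3$. An instance over $\mathrm{Inv}(\mathbf A)$ with a cycle-consistent family of subuniverses $(D_x)$ has a solution.*

Singleton domains form a solution, so assume that some domain is larger. It suffices to find a smaller cycle-consistent family. We define *good* subsets of the domains in one of two ways.

* **Case A: some domain is not lean.** By Lemma 3.3, it has a nontrivial subuniverse absorbing it with a ternary term $g$. Fix $g$. The good subsets of $D_y$ are the nonempty subuniverses absorbing $\mathbf D_y$ with $g$.
* **Case B: all domains are lean.** The good subsets of $D_y$ are $D_y$ and the nonempty intersections of blocks of its maximal congruences.

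In both cases some domain has a proper good subset.

Fix a prime $k>2|A|$. A *$k$-cycle* of a pattern $T$ is a sequence of solutions $s_1,\dots,s_k$ with $s_i(v)=s_{i+1}(u)$, indices taken modulo $k$. These are the closed solutions of the pattern $T^k$ obtained by joining $k$ copies of $T$ in a row.

**Lemma 5.3.** *Let $T$ be a pattern at $y$.*

1. *Let $\varnothing\ne B\subseteq D_y$. Suppose that, for every $b\in B$, each of the sets $S_1,S_2$ contains a solution $s$ with $s(u)=b$ and $s(v)\in B$. Then for any $i\ne j$ there is a $k$-cycle with $s_i\in S_1$ and $s_j\in S_2$.*
2. *A subuniverse of solutions containing all members of a $k$-cycle contains a closed solution.*

*Proof.* (1) The pairs $(s(u),s(v))\in B^2$, for solutions $s$, form a digraph on $B$ with a loop at every point. After rotating, and exchanging $S_1$ and $S_2$ if needed, we have $i=1$ and $j\le(k+1)/2$. Start in a strong component with no outgoing edges. Take a step from $S_1$, wait using loops, and take step $j$ from $S_2$. At least $|A|$ steps remain, enough to return to the start and wait there.

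(2) Apply a $k$-ary cyclic term, given by Theorem 4.7, to $s_1,\dots,s_k$. ∎

**Lemma 5.4.** *Let $S$ be the set of closed solutions of a pattern, and assign a good set $B_z$ to each vertex $z$. Suppose that for any two vertices, possibly equal, some member of $S$ takes values in the assigned sets at both. Then*
$$L=\{s(u): s\in S,\ s(z)\in B_z\text{ for all }z\}$$
*is good. In particular, it is nonempty.*

*Proof.* Let $y$ be the label of $u$, and put $\pi(s)=s(u)$. Then $\pi(S)=D_y$.

*Case A.* We show by induction on $m$ that any $m$ of the conditions $s(z)\in B_z$ can be met. For $m\ge3$, take three members of $S$ that meet all of them except possibly the first, second and third, respectively, and apply $g$. Thus $L\ne\varnothing$. Applying $g$ to two members of $S$ meeting all conditions and to an arbitrary third shows that $L$ absorbs $\mathbf D_y$ with $g$.

*Case B.* Let $\psi$ map the domain of a vertex $z$ homomorphically onto a simple $\mathbf Q$, which is lean by Lemma 3.2. Put $\varphi(s)=\psi(s(z))$. We first show that $\varphi(S)=Q$.

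On the algebra of *all* solutions, $\varphi$ is onto. If it factors there through $\pi$, we are done. Otherwise Theorem 3.4 shows that all pairs $(\pi(s),\varphi(s))\in D_y\times Q$ occur. By Lemma 5.3(1), any two of $\varphi(s_1),\dots,\varphi(s_k)$ take all pairs of values on $k$-cycles. By Theorem 3.4, for each $q\in Q$ there is a $k$-cycle on which they all equal $q$. Lemma 5.3(2) now gives $q\in\varphi(S)$.

The conditions defining $L$ are therefore equations $\varphi_i(s)=q_i$, where each $\varphi_i$ maps $\mathbf S$ onto a lean simple algebra. Any two are compatible, so equations with the same kernel are equivalent, and we discard repetitions. By Theorem 3.4 with $|D|=1$, we have $L\ne\varnothing$.

The equations whose maps factor through $\pi$ put $\pi(s)$ in blocks of maximal congruences of $\mathbf D_y$. By Theorem 3.4, the other equations can be met for every value of $\pi(s)$. Hence $L$ is the intersection of those blocks. ∎

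*Proof of Theorem 5.2.* Call a family $(B_x)$ of good sets *admissible* if every tree-covering has a solution within it. Replacing one domain by a proper good subset gives an admissible family, by cycle-consistency and Lemma 5.4. Choose a minimal admissible family $(B_x)$ contained in this one.

Let $T$ be a pattern at $y$, and let $L\subseteq B_y$ be the set of values at $u$ of its closed solutions within $(B_x)$. We show that $L$ is good and that replacing $B_y$ by $L$ preserves admissibility. Then $L=B_y$ by minimality, so $(B_x)$ is the required cycle-consistent family.

First let $u=v$. Then $L$ is good by Lemma 5.4. Given any tree-covering, attach a copy of $T$, by its marked vertex, to each vertex labelled $y$. A solution of the resulting tree within $(B_x)$ puts these vertices in $L$. Thus $L=B_y$, and we have shown:

(∗) Any prescribed value from $B_x$ at one vertex labelled $x$ extends to a solution of the tree-covering within $(B_x)$.

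Now let $u\ne v$. By (∗), Lemma 5.3(1) applies with $B=B_y$ and with $S_1=S_2$ the set of solutions within $(B_x)$. Any two vertices of $T^k$ lie in two copies of $T$, so $T^k$ satisfies the hypothesis of Lemma 5.4. Hence there is a $k$-cycle within $(B_x)$. Lemma 5.3(2) gives $L\neq\varnothing$, and then $L$ is good by Lemma 5.4.

Finally, replace $B_y$ by $L$ and consider two vertices of any tree-covering. If both have label $y$, cycle-consistency of $(D_x)$ gives them a common value in $L$. Otherwise (∗) puts both in their assigned sets. By Lemma 5.4, the new family is admissible. ∎

### 5.3. When local consistency suffices

The procedure Solve of [18] keeps domains $D_u$ and relations $R_{u,v}\subseteq D_u\times D_v$, where $R_{u,u}$ is the diagonal of $D_u$. It deletes a pair from $R_{u,v}$ in two situations:

* the pair does not extend, within the current domains, to some constraint containing $u$ and $v$;
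* the pair is missing from $R_{u,z}\circ R_{z,v}$ for some variable $z$.

It accepts if the domains are nonempty when no more deletions are possible.

**Theorem 5.5.** *The following are equivalent:*

1. *$\Gamma$ has WNU polymorphisms of all arities $n\ge3$;*
2. *every instance of $\mathrm{CSP}(\Gamma)$ with a cycle-consistent family of domains has a solution;*
3. *Solve decides $\mathrm{CSP}(\Gamma)$.*

*Proof.* (1)⇒(2). Apply $f$ to all relations and domains, and replace each domain by the subuniverse of $\mathbf A'$ that it generates. Both steps preserve cycle-consistency, the second because closed solutions form a subuniverse. Theorem 5.2 gives a solution, and $f(R)\subseteq R$ for all $R\in\Gamma$.

(2)⇒(3). Solve never deletes values of a solution. When it stops, $R_{u,u}$ is contained in the composition of the relations along any closed path from $u$. So the final domains, if nonempty, are cycle-consistent, also in the sense of [18].

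(3)⇒(1). This is the classical obstruction from linear equations [11], with the example used in [18]. If (1) fails, Theorem 4.8 gives a $p$-WNU-blocker that is pp-definable over $\Gamma'$. For $c\ne0$, the system
$$x_1+x_2=x_3,\qquad x_3=x_4+x_5,\qquad x_4=x_1+x_6,\qquad x_5+x_6=x_2+c$$
has no solution in $\mathbb Z_p^s$, as summing the equations shows. Using the blocker, express each equation by a block of constraints over $\Gamma'$ with its own auxiliary variables.

To pass to $\Gamma$, introduce variables $z_a$ for $a\in f(A)$. Identify $x$ with $z_a$ whenever $x=a$ is a constraint. Impose $R(z_{a_1},\dots,z_{a_r})$ for all $R\in\Gamma$ and $(a_1,\dots,a_r)\in f(R)$, and replace each $f(R)$ by $R$. If $s$ were a solution, then $a\mapsto f(s(z_a))$ would be an automorphism of $f(\Gamma)$. Composing $f\circ s$ with its inverse would solve the linear system. So there is no solution.

Now consider assignments that satisfy two blocks over $\Gamma'$ and send each $z_a$ to $a$. Each extends to any third block, because the third equation has a variable absent from the other two. By induction, Solve never deletes a pair occurring in these assignments. So it accepts, contradicting (3). ∎

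If $\Gamma$ is closed under restricting coordinates to pp-definable sets, as assumed in [18], the final restricted instance is again over $\Gamma$. Thus the proof also gives the formulation of [18, Theorem 5.13].

## 6. Proofs of the tools

### 6.1. Stationary distributions

Let $t$ be an $N$-ary operation on a finite set. A distribution is *stationary* if applying $t$ to $N$ independent samples gives the same distribution. The support of a stationary distribution is closed under $t$, and its image under a homomorphism is stationary.

**Lemma 6.1.** *Suppose $(Q;t)$ is simple and $t$ is not a projection on $Q$. Let $(X,Y)$ have a stationary distribution on $(P;t)\times(Q;t)$, with $Y$ taking every value in $Q$ with positive probability. Then $X$ and $Y$ are independent, or $Y$ is a function of $X$.*

*Proof.* Give $\mathbb R^Q$ the inner product $\langle v,v'\rangle=\mathbb E\,v(Y)v'(Y)$, and define
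$$(Kv)(y)=\mathbb E\bigl[\,\mathbb E[v(Y)\mid X]\ \big|\ Y=y\bigr].$$
The operator $K$ is self-adjoint and fixes the constants. Also
$$0\le\langle v,Kv\rangle=\mathbb E\bigl(\mathbb E[v(Y)\mid X]^2\bigr)\le\|v\|^2 .$$
Let $\lambda$ be its largest eigenvalue on the functions of mean zero.

If $\lambda=0$, then $\mathbb E[v(Y)\mid X]=0$ for every such function, so $X$ and $Y$ are independent.

If $\lambda=1$, then $v(Y)$ is a function of $X$ for some nonconstant $v$. Relate $y$ and $y'$ when $(x,y)$ and $(x,y')$ are both in the support for some $x$. The transitive closure of this relation is a congruence, and $v$ is constant on its blocks. By simplicity it is the equality relation, so $Y$ is a function of $X$.

Suppose $0<\lambda<1$, and let $W$ be the $\lambda$-eigenspace. Choose a nonzero $v\in W$ taking as few distinct values as possible, say $r\ge2$. Put $V=v\circ t\colon Q^N\to\mathbb R$, and let $(\bar X,\bar Y)$ consist of $N$ independent copies of $(X,Y)$. By stationarity, $V(\bar Y)$ has mean zero and $\|V\|=\|v\|$. Moreover,
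$$\langle V,K^{\otimes N}V\rangle
=\mathbb E\bigl(\mathbb E[V(\bar Y)\mid\bar X]^2\bigr)
\ge\mathbb E\bigl(\mathbb E[v(t(\bar Y))\mid t(\bar X)]^2\bigr)
=\lambda\|V\|^2. \tag{6.1}$$
The first equality uses independence of the copies. The inequality holds because $t(\bar X)$ is a function of $\bar X$. The last equality is stationarity again.

Tensor products of eigenvectors of $K$ form an eigenbasis of $K^{\otimes N}$. On functions of mean zero, the largest eigenvalue is therefore $\lambda$. Since $\lambda^2<\lambda$, it occurs only when one factor lies in $W$ and all the others are constant. Thus (6.1) forces
$$v(t(y_1,\dots,y_N))=v_1(y_1)+\dots+v_N(y_N),\qquad v_i\in W,$$
for all $y_1,\dots,y_N\in Q$.

The left side takes at most $r$ values, while every nonzero $v_i$ takes at least $r$. The sum of two $r$-element sets of reals has at least $2r-1>r$ elements. So exactly one $v_i$ is nonzero, and $v_i=v$ by idempotence. Hence
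$$v(t(y_1,\dots,y_N))=v(y_i).$$
The kernel of $v$ is therefore a congruence. By simplicity $v$ is injective, so $t$ is a projection, a contradiction. ∎

*Proof of Theorem 3.1.* For each non-invariant relation on $Q$ of arity at most $\max(n,2)$, choose a basic operation violating it. Add a basic operation that is not a projection, and let $t$ be the $\star$-product of this finite list. Then $t$ is not a projection, and $(Q;t)$ has the same invariant relations of these arities as $\mathbf Q$. In particular, $(Q;t)$ is simple.

The $G$-invariant probability distributions on $R$ form a nonempty compact convex set. Applying $t$ to independent samples is a continuous map of this set to itself. By Brouwer's theorem it has a fixed point $\mu$. The support of $\mu$ is closed under $t$ and $G$, so it equals $R$ by minimality.

Choose a maximal $I\subseteq[n]$ such that $R$ projects onto $Q^I$. Let $Z$ have distribution $\mu$, and let $j\notin I$. Apply Lemma 6.1 to $X=(Z_i)_{i\in I}$ and $Y=Z_j$, which has full support since $R$ is subdirect. Independence would contradict the maximality of $I$. So every coordinate of $R$ is determined by those in $I$. ∎

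This completes the proof of the Main Theorem.

### 6.2. Lean algebras

For a binary relation $R$ and a set $E$, write $E+R=\{b:(a,b)\in R\text{ for some }a\in E\}$.

*Proof of Lemma 3.2.* Binary absorption and centrality are preserved by taking preimages under surjective homomorphisms and by intersecting with a subalgebra. The first fact handles quotients. For products, note that a nonempty proper subset of $P_1\times P_2$ meets some fibre $\{a\}\times P_2$ or $P_1\times\{b\}$ in a nonempty proper subset. ∎

*Proof of Lemma 3.3.* This is Zhuk's doubling argument [18]. Let $C$ be central in $\mathbf P$. Call $R\le\mathbf P^n$ *essential* if it misses $C^n$ but meets every $C^{i-1}\times P\times C^{n-i}$. An absorbing term of arity $m$ rules out essential relations of arity at least $m$: apply it to $m$ of the witnessing tuples.

Suppose $R$ is essential and $n\ge3$. The subuniverse
$$E=\{e:R\cap(C^{n-1}\times\{e\})\ne\varnothing\}$$
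is nonempty and disjoint from $C$. Choose $e\in E$ with $\mathrm{Sg}(C\cup\{e\})$ minimal, and put $\sigma=\mathrm{Sg}((\{e\}\times C)\cup(C\times\{e\}))$.

We claim that $\sigma$ misses $E^2$. Otherwise $E+\sigma$ is a subuniverse of $\mathrm{Sg}(C\cup\{e\})$ containing $C$ and an element of $E$. By minimality it contains $e$. Since $\sigma$ is symmetric, $\{e\}+\sigma$ then contains $C$ and an element of $E$, and so it too contains $e$. This contradicts centrality.

It follows that
$$\exists z\,\exists z'\ \ R(\bar x,z)\wedge\sigma(z,z')\wedge R(\bar y,z')$$
is essential. Indeed, it has no tuple in $C^{2n-2}$ by the claim. Its witnesses come from pairing a witness for $R$ ending in $C$ with a tuple of $R\cap(C^{n-1}\times\{e\})$, in either order. As $2n-2>n$, repeating the construction contradicts absorption. So no ternary essential relation exists.

The same holds for $C^M$, which is central in $\mathbf P^M$. Take $M=|P||C|^2$, and restrict each ternary term operation to the three sets
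$$P\times C\times C,\qquad C\times P\times C,\qquad C\times C\times P.$$
The resulting triples form a subuniverse of $(\mathbf P^M)^3$, and the three projections provide the witnesses for essentiality. So this subuniverse meets $(C^M)^3$, which gives the required term. ∎

*Proof of Theorem 3.4.* Steps 1 and 2 concern a relation $R\le_{sd}\mathbf P\times\mathbf Q$ between lean algebras with a common ternary WNU term $g$. Put $N(a)=\{a\}+R$.

*Step 1: if $N(a)=Q$ for some $a$, then $R$ is full.* It suffices to show that the subuniverse $C=\{a:N(a)=Q\}$ is central. For $e\notin C$, the subuniverse $N(e)$ is nontrivial, so it is not binary absorbing.

Suppose a term produces $(e,e)$ from pairs in $\{e\}\times C$ and in $C\times\{e\}$. Identifying the variables within each of the two groups gives a binary term with which $N(e)$ absorbs $\mathbf Q$. This is impossible.

For absorption, put $h(x,y)=g(x,x,y)$. Let $e'$ be obtained by applying $g$ to $e$ and two elements of $C$, in any order. The WNU identities give
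$$N(e')\supseteq N(e)\cup h(N(e),Q)\cup h(Q,N(e))\supsetneq N(e).$$
Hence $C$ absorbs $\mathbf P$ with the $|Q|$-fold $\star$-power of $g$.

*Step 2: if $\mathbf Q$ is simple, then $R$ is full or is the graph of a map $P\to Q$.* We first show:

(†) If any two elements of $Q$ have a common neighbour in $P$, then $R$ is full.

We prove by induction that any $r$ elements have a common neighbour. For $r\ge3$, fix $a_1,\dots,a_{r-2}$. The pairs $(x,y)$ such that $a_1,\dots,a_{r-2},x,y$ have a common neighbour form an invariant relation. It contains the diagonal and $\{a_1\}\times Q$, so it is full by Step 1. For $r=|Q|$, Step 1 now applies to $R$, proving (†).

Let $\sigma$ be the relation of having a common neighbour. If $R$ is not a graph, simplicity makes the transitive closure of $\sigma$ full. So some compositional power $\sigma^{2^j}$ is full. Applying (†) successively to $\sigma^{2^{j-1}},\dots,\sigma,R$ shows that $R$ is full.

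*Step 3: induction on $m$.* The case $m=0$ is trivial. Suppose the image $R$ of $(\pi,\varphi_1,\dots,\varphi_m)$ is not full. By induction, omitting any one $Q_i$ gives a full projection. By Lemma 3.2 and Step 2, each $Q_i$-coordinate is then a function of the other coordinates. For $m=1$ this contradicts the hypothesis.

For $m\ge2$, fix values in $Q_3,\dots,Q_m$. We obtain a homomorphism $(d,q)\mapsto\alpha_d(q)$ from $\mathbf D\times\mathbf Q_1$ to $\mathbf Q_2$ in which every $\alpha_d$ is an isomorphism. Fix $d$, and identify $\mathbf Q_2$ with $\mathbf Q_1$ so that $\alpha_d$ is the identity.

Take a WNU term $w$ whose arity $n\ge3$ is divisible by $|Q_1|!$. For $d'\in D$, put $\beta=\alpha_{w(d',d,\dots,d)}$. For every position $i$,
$$\beta(w(q_1,\dots,q_n))=w(q_1,\dots,\alpha_{d'}(q_i),\dots,q_n).$$
Starting from $w(q,\dots,q)$ and using each position once gives $\alpha_{d'}=\beta^n=\mathrm{id}$. Thus the projection of $R$ to $Q_1\times\dots\times Q_m$ is not full. This contradicts the inductive hypothesis, applied with $\varphi_1$ in place of $\pi$. ∎

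### 6.3. Strong subuniverses

We recall the remaining definitions of [18]. An algebra is *polynomially complete* (PC) if its operations and the constants generate all operations. A subuniverse $E$ is *projective* if each basic operation has a position such that an argument from $E$ there forces a value in $E$. A nontrivial subuniverse is *strong* if it is binary absorbing, central, or a block of a congruence whose quotient is a product of lean PC algebras without nontrivial projective subuniverses.

**Theorem 6.2.** *The conditions of Theorem 4.8 hold if and only if every subalgebra of $\mathbf A$ of size at least 2 has a nontrivial strong subuniverse.*

*Proof.* Assume condition (1). We need only consider a lean subalgebra of size at least 2. Let $\mathbf Q$ be a simple quotient of it.

Consider an invariant relation on $Q$ containing all constant tuples. Coordinates with the same kernel are equal on it. After repetitions are removed, it is full by Theorem 3.4. So it is defined by equalities, and $\mathbf Q$ is PC by the Galois connection.

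The defining property of a projective subuniverse passes to all terms. Applied to a ternary WNU $g$, it shows that the subuniverse absorbs with $g(x,y,y)$. So $\mathbf Q$ has no nontrivial projective subuniverse, and the fibres of the map onto $\mathbf Q$ are strong.

Conversely, suppose condition (4) fails. Choose a minimal $\mathbf B\le\mathbf A$ mapping onto a $p$-affine or essentially unary algebra $\mathbf M$ with $|M|\ge2$. Subalgebras of $\mathbf M$ of size at least 2 are of the same kind, so each nontrivial subuniverse of $\mathbf B$ maps to a point. In the unary case this forces $|M|=2$. In both cases we may take $M=\mathbb Z_p^s$ with $x_1+x_2=x_3+x_4$ invariant.

A nontrivial absorbing subuniverse of $\mathbf B$ would map to an absorbing point, which we may translate to $0$. The absorbing term is additive on $M$, so it would vanish identically, contradicting idempotence.

A strong subuniverse of the third kind would give a PC quotient of $\mathbf B$ of size at least 2. Its fibres are nontrivial subuniverses, so $\mathbf M$ would be a quotient of it, and hence PC. But the operations of $\mathbf M$ and the constants preserve $x_1+x_2=x_3+x_4$, while some operations on $M$ do not. So $\mathbf B$ has no nontrivial strong subuniverse. ∎

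## References

1. L. Barto, M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. *Log. Methods Comput. Sci.* 8(1), 2012.
2. L. Barto, M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *J. ACM* 61(1), 2014.
3. L. Barto, M. Kozik, M. Maróti, R. McKenzie, T. Niven. Congruence modularity implies cyclic terms for finite algebras. *Algebra Universalis* 61, 2009.
4. M. Bodirsky. Graph homomorphisms and universal algebra. arXiv:2602.14243.
5. V. Bodnarchuk, L. Kaluzhnin, V. Kotov, B. Romov. Galois theory for Post algebras I, II. *Cybernetics* 5, 1969; D. Geiger. Closed systems of functions and predicates. *Pacific J. Math.* 27, 1968.
6. Z. Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.
7. J. Brown-Cohen, P. Raghavendra. Combinatorial optimization algorithms via polymorphisms. arXiv:1501.01598.
8. A. Bulatov. A dichotomy theorem for nonuniform CSPs. arXiv:1703.03021.
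9. A. Bulatov. Bounded relational width. Manuscript, 2009.
10. A. Bulatov, P. Jeavons, A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34(3), 2005.
11. T. Feder, M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28(1), 1998.
12. M. Kozik. Weak consistency notions for all the CSPs of bounded width. LICS 2016; arXiv:1605.00565.
13. G. Kun, M. Szegedy. A new line of attack on the dichotomy conjecture. STOC 2009.
14. M. Maróti, R. McKenzie. Existence theorems for weakly symmetric operations. *Algebra Universalis* 59, 2008.
15. T. Schaefer. The complexity of satisfiability problems. STOC 1978.
16. H. Witsenhausen. On sequences of pairs of dependent random variables. *SIAM J. Appl. Math.* 28, 1975.
17. D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5), 2020.
18. D. Zhuk. Strong subalgebras and the Constraint Satisfaction Problem. arXiv:2005.00593.
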